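\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\ms}[1]{{\mathsf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dynamics with arbitrary conservation laws]{Hydrodynamic limit of
Ginzburg--Landau dynamics with arbitrary linear conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hamiltonian for $n$ real spins with bounded, finite range
interactions of any strength, and let $A$ be any symmetric nonnegative
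matrix. We prove that the diffusion
$d\phi=-A\nabla H\,dt+\sqrt{2A}\,dB$, started close to a deterministic
profile with entropy of order $n$, follows the gradient flow of the free
energy, with an error bound which is uniform in $A$. We deduce the
nonlinear hydrodynamic equations of systems with subsystem symmetries. If
all row and column sums are conserved and vary slowly, the equation is
$\partial_t\rho=-\partial_x^2\partial_y^2F'(\rho)$. For single-site
potentials we also find the limit when these sums oscillate, and we show
that the density obeys no closed equation unless the model is Gaussian.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Dynamics constrained by a large family of linear conservation laws have
been widely discussed in physics under the name of fracton hydrodynamics
\cite{ivn, gln, iln, slrp, mr}. The basic example is a system on the square
lattice which conserves the charge of every row and of every column, a
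so-called subsystem symmetry. According to Iaconis, Vijay and Nandkishore
\cite{ivn} and to Gromov, Lucas and Nandkishore \cite{gln}, in a box of side
$N$ the density of such a system evolves on the time scale $N^4$ and solves
\begin{equation}
\label{e01}
\partial_t\rho\;=\;-\,\partial_x^2\partial_y^2\,\lambda\;,
\end{equation}
where the chemical potential $\lambda$ is taken proportional to $\rho$.
Mohanty and Ro \cite{mr} argued, from a mean-field rate equation, that the
evolution is nonlinear away from constant profiles. We are not aware of a
rigorous derivation of a nonlinear equation of this kind.

Two features set the problem apart. The number of conserved quantities
diverges with $N$, and most of them oscillate on scales much smaller than
$N$. There are stationary states in which adjacent mesoscopic strips have
different densities, so that the two-blocks estimate is false. Moreover, the
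local equilibria are not parametrized by the density, and it is not clear
that the density should satisfy a closed equation at all.

For Ginzburg--Landau dynamics which conserve only the total charge the
theory is well developed. The hydrodynamic limit was obtained by Fritz
\cite{f}, by Guo, Papanicolaou and Varadhan \cite{gpv} and by Yau \cite{y}.
Rezakhanlou \cite{r} treated finite range interactions, allowing for phase
transitions. Quantitative results come from the two-scale method of
Grunewald, Otto, Villani and Westdickenberg \cite{govw}; see
\cite{fm, dmow, kmn}. The abstract theorem of \cite{govw} allows a general
positive definite mobility. It requires, however, a logarithmic Sobolev
inequality for conditioned measures, convexity of a coarse-grained
Hamiltonian, and fast relaxation of all modes which the coarse-graining
discards.

Our main result, Theorem \ref{t1}, is a hydrodynamic limit in which the
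mobility is an arbitrary symmetric nonnegative matrix. Neither locality,
translation invariance nor ellipticity is asked of it, and the Gibbs measure
need not be mixing. Theorem \ref{t2} identifies the limit for translation
invariant models. In particular, it gives \eqref{e01} with
$\lambda=F'(\rho)$, where $F$ is the free energy, at every temperature,
provided the row and column sums vary slowly. It also gives the nonlinear
versions of the equations proposed in \cite{gln} for the triangular and cubic
lattices. For single-site potentials, Theorem \ref{t3} removes the
restriction on the row and column sums. The limit is then a nonlocal
equation which retains their microscopic distribution, and Corollary
\ref{c2} shows that this dependence cannot be eliminated. This is a
hydrodynamic counterpart of the mixing of short and long scales known in
field theories with subsystem symmetries \cite{glss}. The mobility is
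independent of the configuration throughout, so the ring-exchange lattice
gases of \cite{ivn, mr} are not covered.

We measure distances with the quadratic form of the resolvent of the
mobility. Brezis and Crandall \cite{bc}, and Franco and Landim \cite{fl} for
operators with singular conductances, used this form to prove uniqueness of
weak solutions. We apply it to the microscopic process, as was done with
related norms in \cite{fs, govw}. The new step is a replacement lemma in
which the chemical potential is defined by applying the resolvent to the
force $\nabla H$. Its proof combines a Stein equation on finite blocks with a
trace estimate. The underlying principle, that a measure whose logarithmic
gradient lies near a space of small dimension is close to a mixture of
tilted measures, appears in a different form in the work of Eldan \cite{e}.

\section{Notation and Results}
\label{sec2}

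Let $\bb T_N^d$ be the discrete torus with $n=N^d$ points. Configurations
are vectors $\phi\in\bb R^{\bb T_N^d}\simeq\bb R^n$. We write
$\la\cdot,\cdot\ra$ and $|\cdot|$ for the Euclidean scalar product and norm.
Distances between sites are taken in the supremum norm.

Fix an integer $R\ge0$ and a constant $\kappa>0$. The Hamiltonian is
\begin{equation*}
H(\phi)\;=\;\frac12\,|\phi|^2\;+\;\sum_{x\in\bb T_N^d}U_x(\phi)\;,
\end{equation*}
where $U_x$ is a $C^2$ function of the spins within distance $R$ of $x$. We
assume that $U_x$ and its partial derivatives of first and second order are
bounded by $\kappa$. Since $\kappa$ is arbitrary, $H$ need not be convex and
phase transitions are allowed. Let $\mu(d\phi)=Z^{-1}e^{-H(\phi)}d\phi$ be
the Gibbs measure, and $\Ent(\nu|\mu)$ the relative entropy of a probability
measure $\nu$.

Let $A$ be a symmetric nonnegative $n\times n$ matrix, called the mobility,
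and let $B_t$ be a standard Brownian motion in $\bb R^n$. We study the
diffusion
\begin{equation}
\label{e02}
d\phi_t\;=\;-A\nabla H(\phi_t)\,dt\;+\;\sqrt{2A}\,dB_t\;.
\end{equation}
The acceleration of time is included in $A$. The measure $\mu$ is
reversible, and $\la v,\phi_t\ra$ is conserved for every $v\in\ker A$. Any
space of linear conservation laws can be realized in this way. Expectation
for the process with initial law $\nu$ is denoted by $\bb E_\nu$.

\subsection{The gradient flow}

For $\lambda\in\bb R^n$ set
\begin{equation*}
\Lambda(\lambda)\;=\;\log\int e^{\la\lambda,\phi\ra}\,\mu(d\phi)\;,\qquad
\mu_\lambda(d\phi)\;=\;e^{\la\lambda,\phi\ra-\Lambda(\lambda)}\mu(d\phi)\;.
\end{equation*}
The mean of $\mu_\lambda$ is $\nabla\Lambda(\lambda)$. By Lemma \ref{l1},
for each $\rho_0\in\bb R^n$ the equation
\begin{equation}
\label{e03}
\frac{d}{dt}\rho_t\;=\;-A\lambda_t\;,\qquad
\rho_t\;=\;\nabla\Lambda(\lambda_t)
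\end{equation}
has a unique global solution. It is the gradient flow, with mobility $A$, of
the Legendre transform $\Lambda^*$. Define
\begin{equation*}
\|v\|_A^2\;=\;\frac1n\,\la v,(I+A)^{-1}v\ra\;,\qquad
\gamma(A)\;=\;\frac1n\,\tr\,(I+A)^{-1}\;.
\end{equation*}
The norm gives full weight to conserved modes and little weight to fast
ones. The number $\gamma(A)\in(0,1]$ measures the proportion of slow modes.
For $0<s\le1$, let $\omega(s)=s^{1/4}$ if $R=0$, and
$\omega(s)=[\log(2/s)]^{-1/d}$ if $R\ge1$.

\begin{theorem}
\label{t1}
Fix $K_0$, $T>0$. There is a constant $C$, depending only on $d$, $R$,
$\kappa$, $K_0$ and $T$, with the following property. Let $N$, $H$ and $A$
be as above, let $\Ent(\nu|\mu)\le K_0n$ and $|\rho_0|^2\le K_0n$, and put
$\delta=\bb E_\nu\|\phi_0-\rho_0\|_A^2$. Then the solution of \eqref{e03}
satisfies
\begin{equation}
\label{e04}
\sup_{0\le t\le T}\bb E_\nu\|\phi_t-\rho_t\|_A^2\;\le\;
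C\,\big\{\delta^{1/2}+\omega(\gamma(A))\big\}\;.
\end{equation}
Moreover,
\begin{equation}
\label{e05}
\gamma(A)\;\le\;\frac{C}{\log(1+1/\delta)}\;\cdot
\end{equation}
\end{theorem}

By \eqref{e05}, the right hand side of \eqref{e04} vanishes with $\delta$,
uniformly over all mobilities.

Consider now sequences $H_N$, $A_N$, with $R$ and $\kappa$ fixed. We say
that initial laws $\nu_N$ are \emph{adapted} to deterministic vectors
$\rho_0^N$ if $\Ent(\nu_N|\mu)=O(n)$, $|\rho_0^N|^2=O(n)$ and
$\|\phi-\rho_0^N\|_{A_N}\to0$ in $\nu_N$-probability.

\begin{corollary}
\label{c1}
Assume that $\nu_N$ is adapted to $\rho_0^N$, and let $\rho^N_t$ solve
\eqref{e03}. Then $\|\phi_t-\rho_t^N\|_{A_N}\to0$ in probability for every
$t\ge0$.
\end{corollary}

\subsection{The hydrodynamic equation}
\label{ss22}

Assume in this subsection and the next that the $U_x$ are the translates of
a function $U_0$ which does not depend on $N$. By Lemma \ref{l2}, the
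pressure $\Psi(\theta)=\lim_Nn^{-1}\Lambda(\theta,\dots,\theta)$ exists for
$\theta\in\bb R$, and its Legendre transform $F$ has a Lipschitz derivative.
The function $F'$ is nondecreasing, and is constant on intervals of phase
coexistence.

Assume also that $A_N$ commutes with translations. Denote by $a_N(k)$ its
eigenvalue on $x\mapsto e^{2\pi ik\cdot x/N}$, and suppose that
\begin{equation}
\label{e06}
\lim_{N\to\infty}a_N(k)\;=\;a(k)\;<\;\infty\quad\text{for every }
k\in\bb Z^d\;.
\end{equation}
Let $\mc A$ be the Fourier multiplier with symbol $a$ on the unit torus
$\bb T^d$. A weakly continuous path $\rho:[0,T]\to L^2(\bb T^d)$ is a weak
solution of
\begin{equation}
\label{e07}
\partial_t\rho\;=\;-\mc A\,F'(\rho)\;,\qquad\rho|_{t=0}=\rho_0\;,
\end{equation}
if, with $\lambda=F'(\rho)$, the Fourier coefficients satisfy
\begin{equation}
\label{e08}
\hat\rho_t(k)\;=\;\hat\rho_0(k)-a(k)\int_0^t\hat\lambda_s(k)\,ds\;,\qquad
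k\in\bb Z^d,\ 0\le t\le T\;.
\end{equation}

We identify a vector of $\bb R^n$ with a step function on the cells
$x/N+[0,1/N)^d$. For $f\in L^2(\bb T^d)$, the vector of its averages over
these cells is written $[f]_N$. The empirical measure is
$\pi_t^N=n^{-1}\sum_x\phi_t(x)\delta_{x/N}$. We write $\pi_t^N\to f$ if
$\int J\,d\pi_t^N\to\int Jf$ in probability for every continuous
$J:\bb T^d\to\bb R$.

\begin{theorem}
\label{t2}
Assume \eqref{e06} and let $\rho_0\in L^2(\bb T^d)$. For every $T>0$,
equation \eqref{e07} has a unique weak solution $\rho$. If $\nu_N$ is
adapted to $[\rho_0]_N$, then $\pi_t^N\to\rho_t$ for every $0\le t\le T$.
\end{theorem}

To give examples, let $D_v\phi(x)=\phi(x+v)-\phi(x)$ for
$v\in\bb Z^d\setminus\{0\}$, and $D_j=D_{e_j}$. Take
$A_N=N^{2r}\sum_DD^*D$, where $D$ runs over a finite nonempty family of
products of $r\ge1$ such differences. Then \eqref{e06} holds. The family
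$\{D_j\}$ gives the usual conservative dynamics, and $\{D_iD_j\}$ the
dipole-conserving one. Charge is conserved on every line of the square,
triangular and cubic lattice for $D_1D_2$, $D_1D_2D_{e_1+e_2}$ and
$D_1D_2D_3$, respectively. It is conserved on every plane of the cubic
lattice for $\{D_iD_j:i<j\}$.

In all these cases $\gamma(A_N)\to0$, because the zeros of a nontrivial
trigonometric polynomial form a closed null set. The Gaussian measure with
mean $[\rho_0]_N$ and identity covariance has entropy $O(n)$ and
$\delta=\gamma(A_N)$. It is therefore adapted to $[\rho_0]_N$.

\subsection{Conservation of rows and columns}
\label{ss23}

Let $d=2$ and $A_N=N^4(D_1D_2)^*D_1D_2$, so that
$\mc A=\partial_x^2\partial_y^2$. Each unit square transfers charge from one
of its diagonals to the other. The kernel of $A_N$ consists of the vectors
of the form $f(i)+g(j)$, and the conserved quantities are
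\begin{equation*}
\ms r_i(\phi)=\frac1N\sum_j\phi(i,j)\;,\qquad
\ms c_j(\phi)=\frac1N\sum_i\phi(i,j)\;.
\end{equation*}
Consider initial laws with the following properties.
\begin{enumerate}[(M1)]
\item $\Ent(\nu_N|\mu)=O(n)$, and $\pi_0^N\to\rho_0$ for some
$\rho_0\in L^2(\bb T^2)$.
\item There are uniformly bounded deterministic numbers $r_i^N$, $c_j^N$
such that $N^{-1}\sum_i(\ms r_i-r_i^N)^2+N^{-1}\sum_j(\ms c_j-c_j^N)^2\to0$
in $\nu_N$-probability.
\item The measures $N^{-1}\sum_i\delta_{(i/N,r_i^N)}$ and
$N^{-1}\sum_j\delta_{(j/N,c_j^N)}$ converge weakly to
$\alpha=dx\,\alpha_x(dr)$ and $\beta=dy\,\beta_y(dc)$.
\end{enumerate}
Given (M2), condition (M3) always holds along a subsequence. If $r^N$ and
$c^N$ are the row and column averages of $[\rho_0]_N$, then $\nu_N$ is
adapted to $[\rho_0]_N$ by Lemma \ref{l8}. In that case Theorem \ref{t2}
yields \eqref{e01} with $\lambda=F'(\rho)$.

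To describe the general case, assume that $R=0$. The function $m=\Psi'$ is
then smooth, $m'$ lies between two positive constants, and $F'=m^{-1}$.
Consider the system
\begin{equation}
\label{e09}
\left\{
\begin{aligned}
&\partial_t\rho=-\partial_x^2\partial_y^2u\;,\qquad\rho|_{t=0}=\rho_0\;,\\
&\varrho(t,x,r,y,c)=m\big(u(t,x,y)+p(t,x,r)+q(t,y,c)\big)\;,\\
&\rho=\iint\varrho\;\alpha_x(dr)\,\beta_y(dc)\;,\quad
\int\varrho\;\beta(dy,dc)=r\;,\quad\int\varrho\;\alpha(dx,dr)=c\;.
\end{aligned}
\right.
\end{equation}
Here $\varrho$ is the density at the sites near $(x,y)$ whose row has
average $r$ and whose column has average $c$. The functions $p$ and $q$ are
Lagrange multipliers for the last two constraints.

A weakly continuous path $\rho:[0,T]\to L^2(\bb T^2)$ is a weak solution of
\eqref{e09} if there are $u\in L^2([0,T]\times\bb T^2)$,
$p\in L^2(dt\otimes\alpha)$ and $q\in L^2(dt\otimes\beta)$ for which the
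first line holds in the sense of \eqref{e08} and the others hold almost
everywhere. When $\alpha_x$ and $\beta_y$ are Dirac masses, \eqref{e09}
reduces to \eqref{e07}.

\begin{theorem}
\label{t3}
Assume that $R=0$ and that {\rm (M1)--(M3)} hold. For every $T>0$, the
system \eqref{e09} has a unique weak solution $\rho$, and $\pi_t^N\to\rho_t$
for every $0\le t\le T$.
\end{theorem}

\begin{corollary}
\label{c2}
Assume that $R=0$ and that $U_0$ is not constant. There are two sequences of
initial laws which satisfy {\rm (M1)} with the same continuous profile
$\rho_0$, and for which $\pi_t^N$ converges to different deterministic limits
at some $t>0$.
\end{corollary}

\section{The free energy}
\label{sec3}

This section collects the static estimates. From now on $C$ and $c$ denote
positive constants which depend only on $d$, $R$, $\kappa$, $K_0$, $T$ and
may change from line to line. The assumptions on $H$ give
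\begin{equation}
\label{e10}
\big|H(\phi)-\tfrac12|\phi|^2\big|\le\kappa n\;,\qquad
|\nabla H(\phi)-\phi|^2\le Cn\;,\qquad\|\nabla^2H\|_{\rm op}\le C\;.
\end{equation}

\begin{lemma}
\label{l1}
The function $\Lambda$ and the measure $\mu$ have the following properties.
\begin{enumerate}[\rm(a)]
\item $|\Lambda(\lambda)-\frac12|\lambda|^2|\le2\kappa n$ and
$|\nabla\Lambda(\lambda)-\lambda|^2\le Cn$. The map $\nabla\Lambda$ is a
smooth diffeomorphism of $\bb R^n$.
\item Equation \eqref{e03} has a unique global solution, and for all
$t\ge0$
\begin{equation*}
|\rho_t|^2+|\lambda_t|^2+\int_0^t\la\lambda_s,A\lambda_s\ra\,ds
\;\le\;C\,(n+|\rho_0|^2)\;.
\end{equation*}
\item $\int|\phi|^2d\nu\le C\{n+\Ent(\nu|\mu)\}$ for every probability
measure $\nu$.
\item Under the hypotheses of Theorem \ref{t1}, inequality \eqref{e05}
holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) follows from \eqref{e10} and a Gaussian integration.
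So does the second, because $\int\nabla H\,d\mu_\lambda=\lambda$. The
function $\Lambda$ is smooth and superlinear, and its Hessian, the
covariance matrix of $\mu_\lambda$, is positive definite. Hence
$\nabla\Lambda$ is a diffeomorphism, with inverse $\nabla\Lambda^*$.

Along a local solution of \eqref{e03},
$(d/dt)\Lambda^*(\rho_t)=-\la\lambda_t,A\lambda_t\ra$. By (a),
$|\Lambda^*(\rho)-\frac12|\rho|^2|\le2\kappa n$. This gives the bound in
(b), and with it global existence.

Assertion (c) is the entropy inequality combined with
$\int e^{|\phi|^2/4}d\mu\le e^{Cn}$.

To prove (d), let $w$ be the Lebesgue density of $\nu$. Its existence
implies $\delta>0$. By \eqref{e10},
\begin{equation*}
\int w\log w\,d\phi\;=\;\Ent(\nu|\mu)-\int H\,d\nu-\log Z\;\le\;Cn\;.
\end{equation*}
Let $M=I+\delta^{-1}(I+A)^{-1}$. The entropy of $\nu$ relative to the
Gaussian measure with mean $\rho_0$ and covariance $M^{-1}$ is nonnegative.
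Therefore, by (c) and the definition of $\delta$,
\begin{equation*}
\log\det M\;\le\;Cn+\int\la\phi-\rho_0,M(\phi-\rho_0)\ra\,d\nu\;\le\;Cn\;.
\end{equation*}
By concavity, $\log(1+s/\delta)\ge s\log(1+1/\delta)$ for $0\le s\le1$.
Summing over the eigenvalues $s$ of $(I+A)^{-1}$ gives
$\log\det M\ge n\gamma(A)\log(1+1/\delta)$.
\end{proof}

The next lemma concerns the translation invariant setting of Subsection
\ref{ss22}. It is not used in the proof of Theorem \ref{t1}.

\begin{lemma}
\label{l2}
The pressure $\Psi$ exists, $|\Psi(\theta)-\theta^2/2|\le2\kappa$, and $F$
has a Lipschitz derivative. Let $\theta^N:[0,T]\to\bb R^n$, viewed as step
functions, converge weakly to $\theta$ in $L^2([0,T]\times\bb T^d)$. Then
\begin{equation}
\label{e11}
\liminf_{N\to\infty}\frac1n\int_0^T\Lambda(\theta_t^N)\,dt\;\ge\;
\int_0^T\!\!\int_{\bb T^d}\Psi(\theta)\;.
\end{equation}
If the convergence is strong, the limit exists and equality holds.
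\end{lemma}

\begin{proof}
Deleting $j$ of the terms $U_x$ changes $\Lambda$ by at most $2\kappa j$.
Let $f$ be constant on each of finitely many rectangles which partition
$\bb T^d$. Cover all but $o(n)$ sites by disjoint cubes of side $\ell$ on
which $[f]_N$ is constant, and delete the terms which are not supported in
one of these cubes. We find
\begin{equation*}
\limsup_{N\to\infty}\Big|\frac1n\Lambda([f]_N)-\int\Psi_\ell(f)\Big|
\;\le\;\frac C\ell\;,
\end{equation*}
where $\Psi_\ell$ is the pressure of one cube with free boundary condition.
For constant $f$ this shows that $\Psi$ exists and that
$|\Psi-\Psi_\ell|\le C/\ell$. Hence $n^{-1}\Lambda([f]_N)\to\int\Psi(f)$.

By Lemma \ref{l1}(a), $\Psi$ obeys the stated bound, and the functionals
$n^{-1}\Lambda$ are uniformly Lipschitz on bounded subsets of $L^2(\bb T^d)$.
It follows that
\begin{equation}
\label{e12}
n^{-1}\Lambda(f^N)\;\to\;\int\Psi(f)\quad\text{whenever }f^N\to f
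\text{ in }L^2(\bb T^d)\;.
\end{equation}
The last assertion of the lemma follows from \eqref{e12} and the quadratic
bound on $\Lambda$, by dominated convergence along subsequences.

To prove \eqref{e11}, divide $[0,T]$ into intervals $\Delta$. Let
$\theta^N_{\Delta,\epsilon}$ be the average of $\theta^N$ over
$t\in\Delta$ and over the lattice translations in a cube of side
$\lfloor\epsilon N\rfloor$. Since $\Lambda$ is convex and translation
invariant,
$\int_\Delta\Lambda(\theta_t^N)\,dt\ge|\Delta|\,
\Lambda(\theta^N_{\Delta,\epsilon})$. The functions
$\theta^N_{\Delta,\epsilon}$ converge pointwise and boundedly to the
corresponding average of $\theta$. Apply \eqref{e12}, and then let
$\epsilon$ and the mesh of the partition tend to zero.

Finally, choose $cn$ sites at mutual distances larger than $2R$. Under
$\mu_\lambda$, given all other spins, the spins at these sites are
independent, and each has variance at least $c$. Thus $\sum_x\phi(x)$ has
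variance at least $cn$, and $\Psi(\theta)-c\theta^2/2$ is convex. This
implies that $F$ is differentiable and that $F'$ is Lipschitz.
\end{proof}

\subsection{Conditional measures}

For $B\subset\bb T_N^d$, write $\phi_B$ for the restriction of $\phi$ to
$B$, and $\nabla_B$, $\dv_B$ for the gradient and divergence in $\phi_B$.
Let $U^B$ be the sum of the $U_x$ over the sites $x$ within distance $R$ of
$B$. For $\theta\in\bb R^B$ define
\begin{equation*}
\Lambda_B(\theta;\phi)=\log\int
e^{\la\theta,\phi_B\ra-|\phi_B|^2/2-U^B(\phi)}\,d\phi_B\;,\qquad
m_B(\theta;\phi)=\nabla_\theta\Lambda_B(\theta;\phi)\;.
\end{equation*}
These functions do not depend on $\phi_B$. Under $\mu_\lambda$, the
conditional mean of $\phi_B$ given the other spins is $m_B(\lambda_B;\phi)$.

Fix an integer $\ell\ge1$ and partition the torus into boxes $B$ with sides
between $\ell$ and $2\ell$. If $N<\ell$, use a single box. For
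$\theta\in\bb R^n$, let $\mf m(\theta;\phi)\in\bb R^n$ be the vector whose
restriction to each box $B$ is $m_B(\theta_B;\phi)$.

\begin{lemma}
\label{l3}
For all $\theta$, $\lambda$, $\phi\in\bb R^n$,
\begin{equation*}
\la\theta-\lambda\,,\,\mf m(\theta;\phi)-\nabla\Lambda(\lambda)\ra
\;\ge\;-\,CRn/\ell\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\partial B$ be the set of sites within distance $R$ of both $B$ and its
complement. Then $\sum_B|\partial B|\le CRn/\ell$, and
$|\Lambda_B(\cdot\,;\phi)-\Lambda_B(\cdot\,;\psi)|\le2\kappa|\partial B|$
for all configurations $\phi$, $\psi$. By convexity,
\begin{align*}
\la\theta_B-\lambda_B,m_B(\theta_B;\phi)\ra
&\;\ge\;\Lambda_B(\theta_B;\phi)-\Lambda_B(\lambda_B;\phi)\;,\\
\la\theta_B-\lambda_B,m_B(\lambda_B;\psi)\ra
&\;\le\;\Lambda_B(\theta_B;\psi)-\Lambda_B(\lambda_B;\psi)\;.
\end{align*}
The difference of the left hand sides is therefore at least
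$-4\kappa|\partial B|$. Integrate with respect to $\mu_\lambda(d\psi)$,
which turns $m_B(\lambda_B;\psi)$ into $(\nabla\Lambda(\lambda))_B$, and sum
over $B$.
\end{proof}

We next solve a Stein equation in a box, with bounds which are uniform in
the field and in the boundary condition. We use the Ornstein--Uhlenbeck
representation familiar from Stein's method \cite{b}.

\begin{lemma}
\label{l4}
For each $x\in B$ there is a $C^1$ function
$S^x:\bb R^n\times\bb R^B\to\bb R^B$ such that
\begin{equation}
\label{e13}
\la\nabla_BH(\phi)-\theta,S^x(\phi,\theta)\ra-\dv_BS^x(\phi,\theta)
\;=\;\phi(x)-m_B(\theta;\phi)(x)\;.
\end{equation}
It depends on $\phi$ only through the spins within distance $2R$ of $B$.
Both $S^x$ and its first derivatives in $(\phi,\theta)$ are bounded by
$e^{C|B|}$.
\end{lemma}

\begin{proof}
Put $z=\phi_B-\theta$, and regard $h=e^{-U^B}$ as a function of $z$ with
parameters $\theta$ and $\phi_{B^c}$. The functions $h$, $1/h$ and the
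derivatives of $h$ up to order two, in $z$ and in the parameters, are
bounded by $e^{C|B|}$. Let $\zeta$ be a standard Gaussian vector in
$\bb R^B$. A Gaussian integration by parts gives
\begin{equation*}
v\;:=\;m_B(\theta;\phi)(x)-\theta(x)\;=\;
\frac{E[\partial_xh(\zeta)]}{E[h(\zeta)]}\;\cdot
\end{equation*}
The function $g=\partial_xh-vh$ thus satisfies $E[g(\zeta)]=0$. It is $C^1$
in $z$ and in the parameters, with bounds $e^{C|B|}$. Set
$\sigma_s=(1-e^{-2s})^{1/2}$ and
\begin{equation*}
Y(z)\;=\;\int_0^\infty\frac{e^{-s}}{\sigma_s}\,
E\big[\zeta\,g(e^{-s}z+\sigma_s\zeta)\big]\,ds\;.
\end{equation*}
Since $e^{-s}/\sigma_s$ is integrable, $Y$ is $C^1$ in $z$ and in the
parameters, again with bounds $e^{C|B|}$.

The field $Y$ is the gradient of $\int_0^\infty O_sg\,ds$, where $O_s$ is
the semigroup generated by $\Delta-\la z,\nabla\ra$. Hence
\begin{equation*}
\la z,Y\ra-\dv Y\;=\;g\;.
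\end{equation*}
This is immediate for smooth $g$ with bounded derivatives, and follows in
our case by mollification. Let $S^x=e_x+Y/h$, where $e_x$ is the coordinate
vector. As $\nabla_BH-\theta=z-\nabla h/h$, the left hand side of
\eqref{e13} equals
\begin{equation*}
z(x)-\frac{\partial_xh}{h}+\frac{\la z,Y\ra-\dv Y}{h}\;=\;z(x)-v\;,
\end{equation*}
which is the right hand side.
\end{proof}

\section{Scaling limit}
\label{sec4}

Throughout this section the hypotheses of Theorem \ref{t1} are in force, and
$\gamma=\gamma(A)$. Under $\mu_\lambda$, the variable
$\la\phi-\nabla\Lambda(\lambda),\nabla H(\phi)-\lambda\ra$ has mean $n$. The
following proposition states that, along the dynamics, its mean cannot be
much smaller.

\begin{proposition}
\label{p1}
For every $0\le t\le T$,
\begin{equation*}
\int_0^t\bb E_\nu\big[\la\phi_s-\rho_s,\nabla H(\phi_s)-\lambda_s\ra-n\big]
\,ds\;\ge\;-\,Cn\,\omega(\gamma)\;.
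\end{equation*}
\end{proposition}

Its proof occupies Subsections \ref{ss41} and \ref{ss42}. We first derive
the theorem from it. The relative entropy with respect to $\mu$ does not
increase in time, so Lemma \ref{l1} and \eqref{e10} give
\begin{equation}
\label{e14}
\bb E_\nu|\phi_t|^2+\bb E_\nu|\nabla H(\phi_t)|^2+|\rho_t|^2+|\lambda_t|^2
\;\le\;Cn\;,\qquad t\ge0\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Inequality \eqref{e05} is Lemma \ref{l1}(d). To prove \eqref{e04}, fix
$0<\epsilon\le1$ and set
\begin{equation*}
G=(\epsilon I+A)^{-1}\;,\quad v_t=\phi_t-\rho_t\;,\quad
w_t=\nabla H(\phi_t)-\lambda_t\;,\quad e(t)=\bb E_\nu\la v_t,Gv_t\ra\;.
\end{equation*}
We have $dv_t=-Aw_t\,dt+\sqrt{2A}\,dB_t$. Since $GA=I-\epsilon G$ and
$\tr(GA)\le n$, It\^o's formula yields
\begin{equation*}
e(t)-e(0)\;\le\;-2\int_0^t\bb E_\nu\big[\la v_s,w_s\ra-n\big]\,ds
+2\epsilon\int_0^t\bb E_\nu\la Gv_s,w_s\ra\,ds\;.
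\end{equation*}
Moreover,
$2\epsilon\la Gv,w\ra\le\epsilon|Gv|^2+\epsilon|w|^2
\le\la v,Gv\ra+\epsilon|w|^2$. Proposition \ref{p1}, \eqref{e14} and
Gronwall's lemma now give
\begin{equation*}
e(t)\;\le\;C\{e(0)+\epsilon n+n\,\omega(\gamma)\}\;.
\end{equation*}
As $(I+A)^{-1}\le G\le\epsilon^{-1}(I+A)^{-1}$, we obtain
\begin{equation*}
\bb E_\nu\|v_t\|_A^2\;\le\;C\{\delta/\epsilon+\epsilon+\omega(\gamma)\}\;.
\end{equation*}
Take $\epsilon=\min\{1,\delta^{1/2}\}$, and note that $\delta\le C$ by
\eqref{e14}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Choose $\delta_N\to0$ such that the event
$E_N=\{\|\phi-\rho_0^N\|_{A_N}^2\le\delta_N\}$ has $\nu_N$-probability
tending to one. Since $s\log s\ge-1$, the measure $\nu_N(\cdot\,|E_N)$ has
entropy at most $2\Ent(\nu_N|\mu)+3$ once $\nu_N(E_N)\ge1/2$. Theorem
\ref{t1} applies to it with $\delta\le\delta_N$. Its total variation
distance to $\nu_N$ tends to zero, and the corollary follows.
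\end{proof}

\subsection{Entropy production}
\label{ss41}

Let $K=\gamma^{-1/2}\ge1$, and split the identity into a slow and a fast
part,
\begin{equation*}
P\;=\;K(KI+A)^{-1}\;,\qquad Q\;=\;I-P\;=\;A(KI+A)^{-1}\;.
\end{equation*}
Both matrices lie between $0$ and $I$. With $\|\cdot\|_{\rm HS}$ the
Hilbert--Schmidt norm,
\begin{equation}
\label{e15}
\|P\|_{\rm HS}^2\;\le\;\tr P\;\le\;K\gamma n\;=\;\gamma^{1/2}n\;.
\end{equation}
For a $C^1$ vector field $X:\bb R^n\to\bb R^n$ with Jacobian matrix $DX$,
put
\begin{equation*}
\mc DX\;=\;\la\nabla H,QX\ra-\tr(Q\,DX)\;.
\end{equation*}

\begin{lemma}
\label{l5}
Let $X_s(\phi)$ and $DX_s(\phi)$ be continuous in $(s,\phi)$ and grow at
most linearly in $\phi$, uniformly in $s\le T$. Then, for $t\le T$,
\begin{equation*}
\Big|\int_0^t\bb E_\nu\,\mc DX_s(\phi_s)\,ds\Big|^2\;\le\;
C\gamma^{1/2}\,n\int_0^t\bb E_\nu|X_s(\phi_s)|^2\,ds\;.
\end{equation*}
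\end{lemma}

\begin{proof}
Let $f_s$ be the density of the law of $\phi_s$ with respect to $\mu$. The
entropy production inequality for reversible diffusions
\cite{gpv}, \cite[Section 5.2]{bgl} states that
\begin{equation}
\label{e16}
\int_0^\infty\!\!\int\frac{|A^{1/2}\nabla f_s|^2}{f_s}\,d\mu\,ds
\;\le\;\Ent(\nu|\mu)\;\le\;K_0n\;.
\end{equation}
If $A$ is singular, one applies it on each affine space parallel to the
range of $A$, where the diffusion is elliptic, and integrates. Only
derivatives along these spaces occur here and below.

Since $\tr(Q\,DX)=\dv(QX)$, an integration by parts gives
\begin{equation*}
\int\mc DX_s\,f_s\,d\mu\;=\;
\int\la A^{1/2}\nabla f_s\,,\,A^{1/2}(KI+A)^{-1}X_s\ra\,d\mu
\end{equation*}
for almost every $s$. This holds first for compactly supported fields, and
then for $X_s$ by a cutoff, in view of \eqref{e14} and \eqref{e16}. The
matrix $A^{1/2}(KI+A)^{-1}$ has norm at most $(4K)^{-1/2}$. The lemma
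follows from the Schwarz inequality and \eqref{e16}.
\end{proof}

\subsection{Replacement lemma}
\label{ss42}

We define the chemical potential of a configuration as the slow part of the
force:
\begin{equation*}
\Theta(\phi)\;=\;P\,\nabla H(\phi)\;,\qquad
\xi_s(\phi)\;=\;\Theta(\phi)-\lambda_s\;.
\end{equation*}
By \eqref{e14}, $\bb E_\nu|\xi_s(\phi_s)|^2\le Cn$. Recall the partition
into boxes of side of order $\ell$ and the vector $\mf m$ from Section
\ref{sec3}. The next lemma replaces each spin by its conditional mean in the
random field $\Theta$.

\begin{lemma}
\label{l6}
For all $\ell\ge1$ and $t\le T$,
\begin{equation*}
\Big|\int_0^t\bb E_\nu\big\la\xi_s(\phi_s)\,,\,
\phi_s-\mf m(\Theta(\phi_s);\phi_s)\big\ra\,ds\Big|
\;\le\;e^{C\ell^d}\,\gamma^{1/4}\,n\;.
\end{equation*}
\end{lemma}

\begin{proof}
Write $C_\ell$ for constants of the form $e^{C\ell^d}$. For
$\phi,\theta\in\bb R^n$ define $\mc X_s(\phi,\theta)\in\bb R^n$ box by box,
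using the functions of Lemma \ref{l4}:
\begin{equation*}
\mc X_s(\phi,\theta)_B\;=\;\sum_{x\in B}\{\theta(x)-\lambda_s(x)\}\,
S^x(\phi,\theta_B)\;.
\end{equation*}
Let $X_s(\phi)=\mc X_s(\phi,\Theta(\phi))$. Denote by $J_1$ and $J_2$ the
Jacobian matrices of $\mc X_s$ in $\phi$ and in $\theta$, evaluated at
$(\phi,\Theta(\phi))$. Then
\begin{equation}
\label{e17}
DX_s\;=\;J_1+J_2\,P\,\nabla^2H\;.
\end{equation}
The component of $\mc X_s$ in a given box depends on at most $C\ell^d$
variables. Lemma \ref{l4} therefore gives
\begin{equation}
\label{e18}
|X_s|^2+\|J_1\|_{\rm HS}^2+\|J_2\|_{\rm HS}^2\;\le\;C_\ell\,(n+|\xi_s|^2)\;.
\end{equation}
In particular, $X_s$ satisfies the hypotheses of Lemma \ref{l5}.

Take $\theta=\Theta(\phi)_B$ in \eqref{e13}, multiply by $\xi_s(x)$ and sum
over $x$. Since $\nabla H-\Theta=Q\nabla H$,
\begin{equation*}
\la\xi_s,\phi-\mf m(\Theta;\phi)\ra\;=\;\la\nabla H,QX_s\ra-\tr J_1\;.
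\end{equation*}
By \eqref{e17} and $Q=I-P$, the right hand side equals
\begin{equation*}
\mc DX_s\;-\;\tr(PJ_1)\;+\;\tr(Q\,J_2\,P\,\nabla^2H)\;.
\end{equation*}
Both traces contain the factor $P$. By \eqref{e10}, \eqref{e15} and
\eqref{e18}, their absolute values add up to at most
\begin{equation*}
C\,\|P\|_{\rm HS}\,\big(\|J_1\|_{\rm HS}+\|J_2\|_{\rm HS}\big)\;\le\;
C_\ell\,\gamma^{1/4}\,n^{1/2}\,(n+|\xi_s|^2)^{1/2}\;.
\end{equation*}
The expectation of this quantity is at most $C_\ell\gamma^{1/4}n$. By Lemma
\ref{l5} and \eqref{e18}, the time integral of $\bb E_\nu\mc DX_s$ obeys the
same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $V_s(\phi)=\phi-\rho_s$, so that
$\mc DV_s=\la V_s,Q\nabla H\ra-\tr Q$. From
$\nabla H-\lambda_s=Q\nabla H+\xi_s$ and $\tr P+\tr Q=n$ we get
\begin{align*}
\la\phi-\rho_s,\nabla H-\lambda_s\ra-n\;=\;&\mc DV_s\;-\;\tr P
\;+\;\la\xi_s,\phi-\mf m(\Theta;\phi)\ra\\
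&+\;\la\Theta-\lambda_s\,,\,\mf m(\Theta;\phi)-\nabla\Lambda(\lambda_s)\ra\;.
\end{align*}
Estimate the four terms by Lemma \ref{l5}, \eqref{e15}, Lemma \ref{l6} and
Lemma \ref{l3}, respectively. The integral in the proposition is at least
\begin{equation*}
-\,Cn\,\big\{e^{C_1\ell^d}\gamma^{1/4}+R/\ell\big\}
\end{equation*}
for some constant $C_1$ and every $\ell\ge1$. If $R=0$, take $\ell=1$. If
$R\ge1$, take the largest $\ell\ge1$ with
$C_1\ell^d\le\frac18\log(2/\gamma)$, or $\ell=1$ if there is none. In all
cases the expression in braces is at most $C\omega(\gamma)$.
\end{proof}

\section{Limit points of the gradient flows}
\label{sec5}

We now place ourselves in the setting of Subsection \ref{ss22}. For
$v\in\bb R^n$ let $\hat v(k)=n^{-1}\sum_xv(x)e^{-2\pi ik\cdot x/N}$. For
fixed $k$ and $|v|^2=O(n)$, this differs by $o(1)$ from the Fourier
coefficient of the step function $v$. With $k$ ranging over
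$(-N/2,N/2]^d\cap\bb Z^d$,
\begin{equation}
\label{e19}
\|v\|_{A_N}^2\;=\;\sum_k\frac{|\hat v(k)|^2}{1+a_N(k)}\;\cdot
\end{equation}

Suppose that $\nu_N$ is adapted to $\rho_0^N$. By Corollary \ref{c1} and
\eqref{e06}, each Fourier coefficient of $\phi_t-\rho_t^N$ tends to zero in
probability. By \eqref{e14} and the density of trigonometric polynomials,
\begin{equation}
\label{e20}
\rho_t^N\to\rho_t\text{ weakly in }L^2(\bb T^d)\quad\Longrightarrow\quad
\pi_t^N\to\rho_t\;.
\end{equation}
It remains to study the deterministic flows.

By Lemma \ref{l1}(b), $\rho^N$ and $\lambda^N$ are bounded in
$L^\infty(0,T;L^2(\bb T^d))$. Assume that $\rho_0^N\to\rho_0$ weakly, and
pass to a subsequence along which $\lambda^N$ converges weakly to some
$\lambda$ in $L^2([0,T]\times\bb T^d)$. By \eqref{e03} and \eqref{e06}, for
every $t$ the functions $\rho_t^N$ converge weakly to the function $\rho_t$
given by \eqref{e08}. The path $\rho$ is weakly continuous. We call it a
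limit point.

We shall show that every limit point is a weak solution. The nonlinearity is
identified by Minty's monotonicity argument \cite{m}. We also use the
following identity, which is Ole\u{\i}nik's device of testing with a time
integral; see \cite[Section 5.3]{v}.

\begin{lemma}
\label{l7}
Let $\rho_0\in L^2(\bb T^d)$, and let $\rho$,
$\lambda\in L^2([0,T]\times\bb T^d)$ satisfy \eqref{e08}. With
$W=\int_0^T\lambda_t\,dt$,
\begin{equation*}
\int_0^T\!\!\int\rho\,\lambda\;=\;\int\rho_0W\;-\;
\frac12\sum_ka(k)\,|\hat W(k)|^2\;.
\end{equation*}
The same identity holds for solutions of \eqref{e03}, with $a_N$ and
discrete Fourier coefficients.
\end{lemma}

\begin{proof}
Multiply \eqref{e08} by the complex conjugate of $\hat\lambda_t(k)$, take
real parts and integrate in time. Then sum over $k$ by Parseval's identity.
\end{proof}

\subsection{Slowly varying profiles}

\begin{proof}[Proof of Theorem \ref{t2}]
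Take $\rho_0^N=[\rho_0]_N$, which converges strongly to $\rho_0$, and let
$\rho$ be a limit point. The functions $\int_0^T\lambda_t^N\,dt$ converge
weakly to $W$. Lemma \ref{l7} and Fatou's lemma thus give
\begin{equation}
\label{e21}
\limsup_{N\to\infty}\frac1n\int_0^T\la\rho_t^N,\lambda_t^N\ra\,dt
\;\le\;\int_0^T\!\!\int\rho\,\lambda\;.
\end{equation}
Let $\theta\in L^2([0,T]\times\bb T^d)$. By convexity,
\begin{equation*}
\Lambda([\theta_t]_N)\;\ge\;\Lambda(\lambda_t^N)+
\la\rho_t^N,[\theta_t]_N-\lambda_t^N\ra\;.
\end{equation*}
Divide by $n$, integrate in time and use Lemma \ref{l2} and \eqref{e21}. We
obtain
\begin{equation*}
\int_0^T\!\!\int\big\{\Psi(\theta)-\Psi(\lambda)-\rho\,(\theta-\lambda)
\big\}\;\ge\;0\;.
\end{equation*}
Since $\theta$ is arbitrary, $\rho$ is a subgradient of $\Psi$ at $\lambda$
almost everywhere. This means that $\lambda=F'(\rho)$, so that $\rho$ is a
weak solution of \eqref{e07}. By Lemma \ref{l9} there is only one. Hence the
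whole sequence converges, and \eqref{e20} completes the proof.
\end{proof}

\subsection{Oscillating rows and columns}

Let $A_N$ be as in Subsection \ref{ss23}. For $|k_1|,|k_2|\le N/2$,
\begin{equation}
\label{e22}
a_N(k)\;=\;16N^4\sin^2(\pi k_1/N)\sin^2(\pi k_2/N)\;\ge\;256\,k_1^2k_2^2\;.
\end{equation}
The orthogonal projection $\Pi$ on $\ker A_N$ keeps the modes with
$k_1k_2=0$. It is given by
$\Pi v(i,j)=\ms r_i(v)+\ms c_j(v)-\hat v(0)$. Let $\bar r^N$ and $\bar c^N$
be the averages of the numbers $r_i^N$ and $c_j^N$, and define
\begin{equation*}
\rho_0^N(i,j)\;=\;\big((I-\Pi)[\rho_0]_N\big)(i,j)+r_i^N+c_j^N-\bar c^N\;.
\end{equation*}
If $r^N$ and $c^N$ are the row and column averages of $[\rho_0]_N$, then
$\rho_0^N=[\rho_0]_N$.

\begin{lemma}
\label{l8}
Under {\rm (M1)} and {\rm (M2)}, for any $R\ge0$, the laws $\nu_N$ are
adapted to $\rho_0^N$, and $\rho_0^N\to\rho_0$ weakly.
\end{lemma}

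\begin{proof}
Clearly $|\rho_0^N|^2=O(n)$. Let $v=\phi-\rho_0^N$, and split the sum
\eqref{e19} in three parts. The modes with $k_1k_2=0$ contribute
$n^{-1}|\Pi v|^2$, which tends to zero in probability by (M2). Each fixed
mode with $k_1k_2\ne0$ tends to zero by (M1). By \eqref{e22}, the modes with
$k_1k_2\neq0$ and $|k|_\infty>L$ contribute at most $L^{-2}|v|^2/n$, whose
mean is $O(L^{-2})$. This proves the first claim. Every Fourier coefficient
of $v$ thus tends to zero in probability, and the second claim follows from
(M1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $R=0$, the flow satisfies $\rho_t^N(i,j)=m(\lambda_t^N(i,j))$. It
conserves the row and column averages, so
\begin{equation}
\label{e23}
\ms r_i(\rho_t^N)=r_i^N\;,\qquad
\ms c_j(\rho_t^N)=c_j^N+\bar r^N-\bar c^N\;.
\end{equation}
By (M2), $\bar r^N-\bar c^N\to0$.

For functions on $[0,T]\times\bb T_N^2$ write
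$(f,g)_N=n^{-1}\int_0^T\la f_t,g_t\ra\,dt$. Let $(\cdot,\cdot)$ be the
scalar product of $\mc H=L^2(dt\otimes\alpha\otimes\beta)$. To a continuous
function $g(t,x,r,y,c)$ associate
$g^N_t(i,j)=g(t,i/N,r_i^N,j/N,c_j^N)$. We say that $f^N$ \emph{tends to}
$f\in\mc H$ if $(f^N,g^N)_N\to(f,g)$ for every continuous $g$. By (M3),
$(g^N,g^N)_N\to(g,g)$. The Schwarz inequality, a diagonal argument and the
Riesz theorem then show that every sequence with $(f^N,f^N)_N$ bounded has a
subsequence which tends to some $f$, and that
$(f,f)\le\liminf(f^N,f^N)_N$ along it.

Decompose $\lambda^N=u^N+p^N+q^N$, where $u^N=(I-\Pi)\lambda^N$,
$p^N(i)=\ms r_i(\lambda^N)$, and $q^N$ depends only on $j$. Let $\rho$ be a
limit point. Along a further subsequence, $\rho^N$, $u^N$, $p^N$, $q^N$ tend
to $\varrho$, $u$, $p$, $q$. Testing with product functions shows that $p$
depends only on $(t,x,r)$ and $q$ only on $(t,y,c)$. By Lemma \ref{l1}(b)
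and \eqref{e22},
\begin{equation}
\label{e24}
\int_0^T\sum_{|k|_\infty>L}|\hat u_t^N(k)|^2\,dt\;=\;O(L^{-2})
\end{equation}
uniformly in $N$. Hence $u$ is a limit in $\mc H$ of trigonometric
polynomials in $(x,y)$ with time dependent coefficients. It thus depends
only on $(t,x,y)$, and is the ordinary weak limit of $u^N$.

Since $A_N\lambda^N=A_Nu^N$, the first line of \eqref{e09} holds. Testing
$\rho^N$ with functions of $(t,x,y)$, of $(t,x,r)$ and of $(t,y,c)$, and
using \eqref{e23}, we obtain the three identities of the third line.

We turn to the second line. For each $k$, $\hat\rho^N_t(k)$ converges
boundedly for every $t$, hence strongly in $L^2(0,T)$, while $\hat u^N(k)$
converges weakly. Together with \eqref{e24} this gives
$(\rho^N,u^N)_N\to\int_0^T\!\int\rho u=(\varrho,u)$. By \eqref{e23},
\begin{equation*}
(\rho^N,p^N)_N\;=\;(r^N,p^N)_N\;\to\;(r,p)\;=\;(\varrho,p)\;,
\end{equation*}
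and in the same way $(\rho^N,q^N)_N\to(\varrho,q)$. With $\chi=u+p+q$ we
have therefore $(\rho^N,\lambda^N)_N\to(\varrho,\chi)$.

As $m$ is increasing, $(\rho^N-m(g^N),\lambda^N-g^N)_N\ge0$ for continuous
$g$. In the limit,
\begin{equation*}
(\varrho-m(g),\chi-g)\;\ge\;0\;.
\end{equation*}
This extends to all $g\in\mc H$ because $m$ is Lipschitz. Take
$g=\chi-\epsilon f$ with $f\in\mc H$, divide by $\epsilon>0$ and let
$\epsilon\to0$. Since $f$ is arbitrary, $\varrho=m(\chi)$.

Every limit point is thus a weak solution of \eqref{e09}. The theorem
follows from Lemmas \ref{l8} and \ref{l9} and from \eqref{e20}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The function $m''/m'$ is not constant. Otherwise $m'$ would be an
exponential, hence constant since it is bounded. The single-site measure
would then be Gaussian, and the bounded function $U_0$ would be constant. By
a Taylor expansion in $s$, there are consequently $s$, $\theta_1$,
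$\theta_2$ such that
\begin{equation}
\label{e25}
\frac{m(\theta_1+s)-m(\theta_1)}{m'(\theta_1)}\;\ne\;
\frac{m(\theta_2+s)-m(\theta_2)}{m'(\theta_2)}\;\cdot
\end{equation}
Choose a continuous surjection $z:\bb T\to[0,1]$ and a continuous function
$b:\bb T\to\bb R$ which takes the values $\theta_1$ and $\theta_2$. Set
\begin{equation*}
\rho_0(x,y)\;=\;\{1-z(x)\}\,m(b(y))+z(x)\,m(b(y)+s)\;.
\end{equation*}

Pick $\sigma_i^N\in\{0,1\}$ such that
$N^{-1}\sum_i\sigma_i^N\delta_{i/N}$ converges weakly to $z(x)\,dx$. The
first initial law is the product measure $\mu_\lambda$ with
$\lambda(i,j)=s\sigma_i^N+b(j/N)$. It satisfies (M1) by the law of large
numbers. It is stationary because $\lambda\in\ker A_N$. Hence
$\pi_t^N\to\rho_0$ for all $t$.

The second initial law is the Gaussian measure with mean $[\rho_0]_N$ and
identity covariance. By Theorem \ref{t2}, $\pi_t^N$ converges to the
solution of \eqref{e07}. Suppose that this solution is constant in time. By
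\eqref{e08}, $m^{-1}(\rho_0)$ is then of the form $f(x)+g(y)$. Evaluating at
a zero of $z$, we see that $g-b$ is constant. It follows that, for each
$\tau\in[0,1]$, the expression
\begin{equation*}
m^{-1}\big((1-\tau)\,m(\theta)+\tau\,m(\theta+s)\big)-\theta
\end{equation*}
has the same value at $\theta_1$ and at $\theta_2$. Differentiation at
$\tau=0$ contradicts \eqref{e25}.
\end{proof}

\section{Uniqueness of weak solutions}
\label{sec6}

\begin{lemma}
\label{l9}
For given data, each of the problems \eqref{e07} and \eqref{e09} has at most
one weak solution.
\end{lemma}

\begin{proof}
Let $\rho^1$, $\rho^2$ solve \eqref{e07}, and put $\lambda^i=F'(\rho^i)$ and
$W_t=\int_0^t(\lambda_s^1-\lambda_s^2)\,ds$. Apply Lemma \ref{l7} to the
differences on $[0,t]$. Since $F'$ is nondecreasing,
\begin{equation*}
0\;\le\;\int_0^t\!\!\int(\rho^1-\rho^2)(\lambda^1-\lambda^2)
\;=\;-\frac12\sum_ka(k)\,|\hat W_t(k)|^2\;.
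\end{equation*}
Thus $a(k)\hat W_t(k)=0$ for all $k$, and $\rho_t^1=\rho_t^2$ by
\eqref{e08}.

Let now $\rho^1$, $\rho^2$ solve \eqref{e09}, with associated functions
$u^i$, $p^i$, $q^i$, $\varrho^i$, and put $\chi^i=u^i+p^i+q^i$. The
integrals of $\varrho^1-\varrho^2$ with respect to $\beta$ and with respect
to $\alpha$ vanish. This difference is therefore orthogonal in $\mc H$ to
$p^1-p^2$ and to $q^1-q^2$. By Lemma \ref{l7},
\begin{equation*}
\big(m(\chi^1)-m(\chi^2)\,,\,\chi^1-\chi^2\big)\;=\;
\int_0^T\!\!\int(\rho^1-\rho^2)(u^1-u^2)\;\le\;0\;.
\end{equation*}
As $m$ is strictly increasing, $\chi^1=\chi^2$. Hence $\rho_t^1=\rho_t^2$
for almost every $t$, and for every $t$ by weak continuity.
\end{proof}

\end{document}
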